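\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,upgreek}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ed{\mathrm{d}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\x{{\bf x}}
\def\f{{\bf f}}
\def\u{{\bf u}}
\def\ut{\uptau}
\def\W{\wedge}
\def\lbb{[\![}
\def\rbb{]\!]}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\hook{\mathbin{\lrcorner}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\title{On the Class of a Dynamically Linearizable System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

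\begin{abstract}
We prove that the number of differentiations needed to linearize a control system by dynamic feedback is not bounded in terms of the numbers of states and inputs. This already fails for quadratic systems with $3$ states and $2$ inputs, where our examples also disprove a conjecture of Avanessoff and Pomet. The proof rests on a reduction theorem: every dynamically linearizable system with $n$ states and $2$ inputs can be linearized optimally by elementary moves, through systems with at most $n+1$ states.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert \cite{Hil} and Cartan \cite{Car} studied when the general solution of an underdetermined system of ODEs can be written in terms of arbitrary functions and finitely many of their derivatives. In control theory the question concerns systems
\begin{equation}\label{sys}
\dot\x=\f(t,\x,\u),\qquad \x\in\R^n,\quad \u\in\R^m,\quad \rank(\partial\f/\partial\u)=m,
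\end{equation}
which are said to have \emph{type} $(n,m)$. A \emph{flat output} \cite{FLMR} is an $m$-tuple
\[
\varphi=\varphi(t,\x,\u,\dot\u,\ldots,\u^{(\ell)})
\]
such that $\x$ and $\u$ are locally functions of $t$ and finitely many derivatives of $\varphi$. The least possible $\ell\ge-1$ is the \emph{order} of $\varphi$. A system has a flat output exactly when it is \emph{$\ut$-dynamically linearizable} in the sense of Clelland and Hu \cite{CH}; for short, it is then called \emph{flat}. It is \emph{strongly linear} if a $t$-dependent static feedback transformation puts it in Brunovsk\'y normal form.

For $m=1$, flat systems are strongly linear \cite{Car,CLM}. For $m=2$, the main theorem of \cite{CH} (Theorem 3.11 there) says that a system is flat if and only if a chain of order~$1$ prolongations, each again a control system, leads to a strongly linear system; see also \cite{NRL}. The least length of such a chain is the \emph{class} of the system. To make this a finite criterion one needs an upper bound for the class, and Clelland and Hu proposed to look for one.

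This is a form of an old problem: \emph{does every flat system have a flat output whose order is bounded in terms of $n$ and $m$?} A bound linear in $n$ was suggested in \cite{MMR}; see the discussion in \cite{GKS3}. The following is known.
\begin{enumerate}[\bf a.]
\item If only the given inputs may be differentiated, there are bounds and finite tests \cite{ST,Lev}.
\item Systems of class $1$, and two-input systems of class $2$, have been characterized \cite{NR,GKS1,GKS2}.
\item Gst\"ottner, Kolar and Sch\"oberl \cite{GKS3} exhibited a flat system with no flat output of order $0$. They conjectured that such examples exist for every order.
\item For type $(3,2)$, Avanessoff and Pomet \cite{AP}, continuing \cite{Pom}, conjectured a complete description of the flat systems. They showed that a parameterization of a counterexample must involve at least $3$ derivatives of one arbitrary function and $4$ of the other.
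\end{enumerate}

We show that no bound exists. For $c\in\R$, consider the type $(3,2)$ system
\begin{equation}\label{Sigma}
\Sigma_c:\qquad \dot x=u,\qquad \dot y=z(u+w),\qquad \dot z=w(u+cw),
\end{equation}
with inputs $u,w$, on the region $z\neq0$.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}[\bf i.]
\item If $c\in\Z$, then $\Sigma_c$ is flat and its class is exactly $|4c-2|$. Every flat output has order at least $|2c-1|-1$, and this order is attained by a rational, $t$-independent flat output.
\item If $2c\notin\Z$, then $\Sigma_c$ is not flat.
\end{enumerate}
\end{theorem}

The lower bounds and part {\bf ii} apply to smooth, $t$-dependent flat outputs on arbitrarily small open sets. It follows that the conjecture in {\bf c} is true, that the conjecture in {\bf d} is false, and that flatness has no semialgebraic test of finite order (Corollaries \ref{APcor} and \ref{notest}). The class extends naturally to any number of inputs (Definition \ref{classDef}), and we obtain the following.

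\begin{theorem}\label{alltypes}
Suppose that $m=2$ and $n\ge3$, or that $m\ge3$ and $n\ge m+2$. Among autonomous polynomial flat systems of type $(n,m)$, neither the class nor the least order of a flat output is bounded.
\end{theorem}

When $m=1$ or $n=m$, every flat system has class $0$. So the problem is settled for two inputs, and in general only the types $(m+1,m)$ with $m\ge3$ remain open. We also leave undecided whether $\Sigma_c$ is flat for $c\in\frac12+\Z$.

The plan is as follows. Section \ref{bundles} sets up the language and three elementary moves. Section \ref{reduction} sharpens the theorem of Clelland and Hu: these moves, which never raise the number of states above $n+1$, always realize the class (Theorem \ref{redThm}). Section \ref{three} determines the useful moves starting from $\Sigma_c$ and proves Theorem \ref{main}. Section \ref{more} completes the proof of Theorem \ref{alltypes}; its argument is independent of Sections \ref{reduction} and \ref{three}.

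\subsection{Symbols and Conventions}
All objects are smooth, and all arguments are local and generic. We freely pass to nonempty open subsets, so that ranks are constant and each function we meet vanishes either identically or nowhere. Minima over flat outputs or chains are taken over all such subsets.
\begin{itemize}
\item[$M^\infty$:] The infinite prolongation of \eqref{sys}, with coordinates $t,\x,\u,\dot\u,\ldots$ Each function on it depends on finitely many coordinates.
\item[$D$:] The total derivative on $M^\infty$, also written as a dot.
\item[$\Omega$:] The $1$-forms on $M^\infty$ modulo $\ed t$. The operator $D$ acts on $\Omega$ and commutes with $\ed$.
\item[$\lbb\cdots\rbb$:] The bundle spanned by the listed $1$-forms. For vector fields we write $\langle\cdots\rangle$.
\item[{$X^{[j]}$:}] The bundle $X+DX+\cdots+D^jX$, for a subbundle $X\subset\Omega$.
\item[$\cF(X)$:] The functions whose differentials lie in $X$.
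\end{itemize}

\section{State Bundles}\label{bundles}

\subsection{The Differential Difference}

\begin{Def}
A subbundle $X\subset\Omega$ of finite rank is \emph{admissible} if $\bigcup_jX^{[j]}=\Omega$ and $\rank(X^{[1]}/X)=m$. It is a \emph{state bundle} if it is moreover spanned by exact forms.
\end{Def}

The bundle $\lbb\ed\x\rbb$ of \eqref{sys} is a state bundle. Conversely, functions whose differentials form a basis of a state bundle are the states of an $m$-input system with the same infinite prolongation. We identify the bundle with this system. Modulo $\ed t$, its Pfaffian system is $X$, and its total prolongation is $X^{[1]}$.

The operator $D$ induces surjections $X^{[j]}/X^{[j-1]}\to X^{[j+1]}/X^{[j]}$. If $\bigcup_jX^{[j]}=\Omega$, these quotients have rank at least $m$, because $X^{[i+j]}\supset\lbb\ed\x\rbb^{[j]}$ for some $i$ and all $j$. So for admissible $X$ the surjections are isomorphisms. It also follows that any bundle between $X$ and $X^{[1]}$ is admissible.

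\begin{lemma}\label{extension}
If $X\subsetneq Z$ are admissible, then $X^{[1]}\cap Z\ne X$. Consequently $Z\subset X^{[\rho]}$, where $\rho=\rank(Z/X)$.
\end{lemma}

\begin{proof}
Suppose that $X^{[1]}\cap Z=X$. Then $X^{[j+1]}/X^{[j]}\to Z^{[j+1]}/Z^{[j]}$ is an isomorphism for $j=0$, hence for all $j$. Thus $X^{[j+1]}\cap Z\subset X^{[j]}$ for all $j$. Since $Z\subset X^{[j]}$ for large $j$, we get $Z=X$, a contradiction. The second assertion follows by induction on $\rho$, replacing $X$ by $X^{[1]}\cap Z$.
\end{proof}

This is a linear version of the extension theorem of Sluis (see \cite[Section 2.2]{CH}).

Now fix a flat output $\varphi$, so that $t$ and the $\varphi_i^{(j)}$ are coordinates on $M^\infty$. Since $D$ raises the highest derivative occurring in a form,
\begin{equation}\label{control}
\text{no nonzero subbundle of $\Omega$ of finite rank is $D$-invariant.}
\end{equation}
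For a state bundle $X$, let $r_1,\ldots,r_m\ge1$ be the least integers such that
\[
X\subset Z(X):=\lbb\ed\varphi_i^{(j)}: j<r_i\rbb .
\]
We shrink the domain so that the $r_i$ do not drop on any open subset. The \emph{differential difference} of $X$ (cf.\ \cite{GKS1,NR}) is
\[
\delta(X):=r_1+\cdots+r_m-\rank X\ \ge0 .
\]
It vanishes for some $\varphi$ exactly when $X$ is strongly linear. From the definition,
\begin{equation}\label{deltaprop}
\delta(X^{[1]})=\delta(X),\qquad \delta(X)\le\delta(X')+\rank(X'/X)\quad\text{if }X\subset X'.
\end{equation}

\begin{Def}\label{classDef}
The \emph{class} of a flat system $X$ is the minimum of $\delta(X)$ over all flat outputs.
\end{Def}

Theorem \ref{redThm} will show that for $m=2$ this is the class of \cite{CH}. The next bound is known \cite{KSS}.

\begin{lemma}\label{orderbound}
If $X$ has type $(n,m)$ and $\varphi$ has order $\ell$, then $r_i\le n+(m-1)\ell$ for each $i$.
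\end{lemma}

\begin{proof}
The state bundle $Y=\lbb\ed\varphi\rbb$ has corank $n+m\ell$ in $X^{[\ell+1]}$. By Lemma \ref{extension}, $X^{[\ell+1]}\subset Y^{[n+m\ell]}$, so $r_i+\ell\le n+m\ell$.
\end{proof}

Both of our lower bounds end with the following observation.

\begin{lemma}\label{descent}
Let $N_j$ $(j\ge j_0)$ be nonnegative integers with $\min(N_{j-1},N_{j+1})<N_j$ for all $j>j_0$. Then $N_j\ge N_{j_0}+j-j_0$.
\end{lemma}

\begin{proof}
If $N_{j+1}<N_j$ for one $j$, the same holds for every larger $j$, which is impossible. Hence $N_{j-1}<N_j$ for all $j>j_0$.
\end{proof}

For a given $j$ this argument uses finitely many terms, so applying it requires only finitely many shrinkings of the domain.

\subsection{Elementary Moves}
From here to the end of Section \ref{three}, $m=2$. A \emph{one-fold prolongation} of $X$ is a state bundle $X'$ with $X\subsetneq X'\subsetneq X^{[1]}$. By \eqref{deltaprop}, $|\delta(X')-\delta(X)|\le1$.

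The \emph{velocity surfaces} of $X$ are the images of the maps $\u\mapsto\f(t,\x,\u)$. If they are planar, we call $X$ \emph{affine}. Then
\[
D=g_0+u_1g_1+u_2g_2\quad\text{on }\cF(X),
\]
where the $g_i$ are vector fields on $(t,\x)$-space with $g_0t=1$ and $g_1t=g_2t=0$. We put $\cD=\langle g_1,g_2\rangle$, and call $X$ \emph{involutive} if $\cD$ is. Strongly linear systems are affine and involutive.

A \emph{ruling} of $X$ is a foliation of the velocity surfaces by line segments, that is, a presentation
\begin{equation}\label{ruling}
\dot\x={\bf a}(t,\x,v)+u\,{\bf b}(t,\x,v)
\end{equation}
in which $v$ labels the lines. A non-affine system has nonzero second fundamental form. It therefore has at most two asymptotic directions at each point, and at most two rulings. If it has two rulings, its velocity surfaces are, classically, pieces of hyperbolic paraboloids or of hyperboloids of one sheet.

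\begin{Def}
The \emph{elementary moves} are the following.
\begin{enumerate}[\bf M1.]
\item If $X$ is non-affine and has a ruling \eqref{ruling}, replace $X$ by $\lbb X,\ed v\rbb$.
\item If $X$ is affine and non-involutive, choose a nonvanishing section $e$ of $\cD$, and replace $X$ by the annihilator $X/e\subset X$ of $e$.
\item If $X=\bar X^{[1]}$ for a state bundle $\bar X$, replace $X$ by $\bar X$.
\end{enumerate}
\end{Def}

The result of {\bf M1} is affine, with $\cD=\langle{\bf b},\partial_v\rangle$. It is involutive only if the lines of the ruling are parallel.

For {\bf M2}, choose states $(\bar\x,v)$ with $e=\partial_v$. Then $\dot{\bar\x}$ has the form \eqref{ruling}, and ${\bf b}\W{\bf b}_v\ne0$ because $\cD$ is not involutive. So $\dot{\bar\x}$ generically has rank $2$ in $(u,v)$. Hence $X/e$ is a state bundle with a ruling, and $X$ is its one-fold prolongation along that ruling.

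\section{The Reduction Theorem}\label{reduction}

Essentially the same moves were used in \cite{GKS1} to test for class at most $2$. We show that they suffice for every class.

Fix $\varphi$, and let $X=\lbb\ed\x\rbb$ have $\delta(X)>0$. Let $Z=Z(X)$, let $N$ be the manifold with coordinates $t$ and $\varphi_i^{(j)}$ $(j<r_i)$, and let $\pi$ be its projection to $(t,\x)$-space. Put
\[
\cB=\big\langle\partial/\partial\varphi_1^{(r_1-1)},\ \partial/\partial\varphi_2^{(r_2-1)}\big\rangle .
\]
The rank of $\pi_*\cB$ equals the rank of $X^{[1]}/X\to Z^{[1]}/Z$. It is positive by the choice of the $r_i$, and less than $2$ by Lemma \ref{extension}. Thus $\pi_*\cB$ is a line at each point of $N$. As $\varphi_1^{(r_1)}$ and $\varphi_2^{(r_2)}$ vary, $\dot\x$ traces a straight segment in that direction.

\subsection{Non-affine Systems}
The following is a quantitative form of the ruled manifold criterion of Sluis \cite{Slu} and Rouchon \cite{Rou}.

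\begin{Prop}\label{nonaffine}
If $X$ is non-affine, some move {\bf M1} lowers $\delta$ by $1$.
\end{Prop}

\begin{proof}
The line $\pi_*\cB$ is an asymptotic direction of the velocity surface at $\dot\x$. There are at most two of these, so locally it depends only on $(t,\x,\u)$. The segments above are integral curves of this line field, so they form a ruling. Its parameter $v$ is independent of $\varphi_1^{(r_1)}$ and $\varphi_2^{(r_2)}$. Hence $\lbb X,\ed v\rbb\subset Z$.
\end{proof}

\subsection{Affine Systems}
In a plane every direction is asymptotic, so $\pi_*\cB$ could a priori depend on arbitrarily many derivatives of the inputs. Excluding this is the main step.

\begin{Prop}\label{affine}
Let $X$ be affine and non-involutive, with $n\ge4$ states. Then $\pi_*\cB$ depends only on $(t,\x)$. The move {\bf M2} along this line field lowers $\delta$ by $1$.
\end{Prop}

\begin{proof}
The second assertion follows from the first, because the states of the quotient are annihilated by $\cB$, so that $r_1$ and $r_2$ both drop. Suppose that the first assertion fails, and take a counterexample with $\delta(X)$ least.

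After exchanging $g_1$ and $g_2$ if necessary, choose a frame $e,f$ of $\cB$, and a vector field $h$ on $N$ congruent to $D$ modulo $\cB$, such that
\[
\pi_*e=g:=g_1+\beta g_2,\qquad \pi_*f=0,\qquad \pi_*h=g_0+\alpha g_2 .
\]
Here $\alpha,\beta$ are functions on $N$, and by assumption $\ed\beta\notin X$. Writing $u=u_1$, we have
\[
D=h+ue+vf\quad\text{on }\cF(Z),\qquad u_2=\alpha+\beta u,
\]
where $u,v$ are inputs for $Z$. Since $\pi_*[f,e]=(f\beta)g_2$ is a multiple of $g$, we have $f\beta=0$.

\smallskip
\emph{Step 1: a relation among the derivatives of $\alpha$ and $\beta$.}
Put $g_{ij}=[g_i,g_j]$ and $q=g_{01}+\beta g_{02}-\alpha g_{12}$. Let $q_1$ be the bracket $[g,q]$, computed as if $\alpha$ and $\beta$ were constants. Then
\[
\pi_*[h,e]=q+(h\beta-e\alpha)g_2,\qquad \pi_*[h,f]=-(f\alpha)g_2 .
\]
The distribution $\cB+[h,\cB]$ is spanned by coordinate vector fields, so it contains $[e,[h,e]]$. Applying $\pi_*$ gives
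\begin{equation}\label{bracket}
q_1+(e\beta)\,g_{02}+(h\beta-2e\alpha)\,g_{12}\in\cD+\langle q\rangle .
\end{equation}

We claim that $g_{12}\notin\cD+\langle q\rangle$. Otherwise $\cD+\langle q\rangle$ equals $\cD_2:=\cD+\langle g_{12}\rangle$. Since $\beta$ varies at fixed $(t,\x)$, both $g_{01}$ and $g_{02}$ lie in $\cD_2$. Now \eqref{bracket} gives $q_1\in\cD_2$. As $q$ is a nonzero multiple of $g_{12}$ modulo $\cD$, this means $[g_1,g_{12}]+\beta[g_2,g_{12}]\in\cD_2$. Varying $\beta$ again, $\cD_2$ is involutive, and the Jacobi identity gives $[g_0,\cD_2]\subset\cD_2$. So the annihilator of $\cD_2$ in $X$ is $D$-invariant. Its rank is $n-3>0$, contrary to \eqref{control}.

By the claim, we may take the $g_{12}$-component of \eqref{bracket}. This yields
\begin{equation}\label{rel}
h\beta-2e\alpha=a\,e\beta+b,
\end{equation}
where $a$ and $b$ are functions of $(t,\x,\alpha,\beta)$.

\smallskip
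\emph{Step 2: the dependence of $\beta$ on the inputs.}
The coordinates of $N$, together with all $u^{(j)}$ and $v^{(j)}$, are coordinates on $M^\infty$. Let $\partial_j=\partial/\partial u^{(j)}$ in these coordinates, and put $p=e\alpha+u\,e\beta$. The $\partial_j$ annihilate functions on $N$, and $[\partial_j,D]=\partial_{j-1}$ for $j\ge1$. By induction from $u_2=\alpha+\beta u$,
\begin{equation}\label{partials}
\partial_ju_2^{(i)}=0\ \ (j>i),\qquad \partial_iu_2^{(i)}=\beta,\qquad \partial_{i-1}u_2^{(i)}=p+i\dot\beta\ \ (i\ge1).
\end{equation}

Let $s\ge1$ be least with $\beta\in\cF(X^{[s]})$. Write $\beta$ in terms of $t,\x,\u,\ldots,\u^{(s-1)}$. The equation $\partial_{s-1}\beta=0$ reads
\[
\beta_{u_1^{(s-1)}}+\beta\,\beta_{u_2^{(s-1)}}=0 .
\]
So $\beta_{u_2^{(s-1)}}\neq0$, and solving for $u_2^{(s-1)}$ gives
\begin{equation}\label{top}
u_2^{(s-1)}=\beta\,u_1^{(s-1)}+\psi,\qquad\psi\in\cG .
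\end{equation}
Here $\cG$ denotes the functions of the independent variables $t,\x,\beta$ and $u_1^{(i)},u_2^{(i)}$ $(0\le i\le s-2)$. From now on, subscripts are partial derivatives in these variables. We have $\alpha,a,b\in\cG$. On the other hand $\dot\beta\notin\cG$, because $\dot\beta\notin\cF(X^{[s]})$.

\smallskip
\emph{Step 3: the case $s=1$.}
The bundle $X'=\lbb X,\ed\beta\rbb$ is a one-fold prolongation of $X$ contained in $Z$, so $\delta(X')=\delta(X)-1$. It is affine, with the non-involutive distribution $\langle g,\partial_\beta\rangle$. By minimality, the line spanned by $g+(e\beta)\partial_\beta$ depends only on $(t,\x,\beta)$. Thus $e\beta\in\cG$, and so $e\alpha\in\cG$. By \eqref{rel}, $h\beta\in\cG$. Then $\dot\beta=h\beta+u\,e\beta\in\cF(X^{[1]})$, a contradiction.

\smallskip
\emph{Step 4: the case $s\ge2$.}
Applying $\partial_{s-2}$ to \eqref{top} shows that
\[
\hat p:=p+(s-1)\dot\beta=e\alpha+(s-1)h\beta+s\,u\,e\beta
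\]
belongs to $\cG$. The last expression shows that
\begin{equation}\label{phat}
\partial_0\hat p=s\,e\beta,\qquad\partial_j\hat p=0\quad(j\ge1).
\end{equation}
Equation \eqref{rel} becomes
\begin{equation}\label{rel2}
(u-a)\,e\beta=b+2\hat p-(2s-1)\dot\beta .
\end{equation}
In particular $e\beta\notin\cG$.

If $\hat p$ depended only on $t,\x,\beta,u_1,u_2$, then $s\,e\beta=\hat p_{u_1}+\beta\hat p_{u_2}$ would lie in $\cG$. So there is a largest $i$, with $1\le i\le s-2$, such that $\hat p$ depends on $\u^{(i)}$. From $\partial_i\hat p=0$ we get $\hat p_{u_1^{(i)}}=-\beta\,\hat p_{u_2^{(i)}}$, so $\hat p_{u_2^{(i)}}\ne0$. By \eqref{partials},
\[
\partial_{i-1}\hat p\in-(s-1-i)\,\hat p_{u_2^{(i)}}\,\dot\beta+\cG .
\]
This is nonzero, so $i=1$ by \eqref{phat}. Comparing the coefficient of $\dot\beta$ with \eqref{rel2}, we obtain
\[
(u-a)\,\hat p_{\dot u_2}=A:=\frac{s(2s-1)}{s-2}.
\]
Therefore
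\[
\chi:=(u-a)\,\hat p-A(\dot u_2-\beta\dot u_1)
\]
depends only on $t,\x,\beta,u_1,u_2$, and so $\partial_0^2\chi\in\cG$. But $\partial_0a=0$ and $\dot u_2-\beta\dot u_1=\dot\alpha+u\dot\beta$, so that
\[
\partial_0^2\chi=2(s-A)\,e\beta .
\]
Since $A\ne s$, we get $e\beta\in\cG$, a contradiction.
\end{proof}

\begin{remark}
Some hypothesis on $\cD$ is needed. For the system $\dot x_1=u_1$, $\dot x_2=u_2$, put
\[
\beta=\dot u_2/\dot u_1,\qquad a=x_2-\beta x_1,\qquad b=\dot a+2\dot\beta x_1,\qquad \rho=2\dot\beta/\ddot\beta .
\]
Then $\dot b=\ddot\beta x_1$ and $D(a+\rho b)=(1+\dot\rho)b$, so $(\beta,a+\rho b)$ is a flat output. For it, $X^{[1]}\cap Z=\lbb X,\ed u_2-\beta\,\ed u_1\rbb$ is not Frobenius. Thus the relative extensions of a \emph{given} strongly linear prolongation need not be control systems. The proof of \cite[Lemma 3.9]{CH} does not appear to allow for this, so we do not rely on it. Theorem \ref{redThm} includes an independent proof of \cite[Theorem 3.11]{CH}.
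\end{remark}

The remaining case is essentially the single-input theorem of \cite{Car,CLM}.

\begin{lemma}\label{involutive}
If a flat system $X$ is affine and involutive, then either it is strongly linear or {\bf M3} applies.
\end{lemma}

\begin{proof}
First let $Y=\lbb\ed\xi^1,\ldots,\ed\xi^k\rbb$ be any bundle of rank $k$ with $\rank(Y^{[1]}/Y)=1$. We claim that $Y=\lbb\ed\eta\rbb^{[k-1]}$ for some function $\eta$. For fixed $(t,\xi)$, the values of $\dot\xi$ form a curve. This curve is straight, since $\dot\xi$ is a nonconstant affine function of a highest derivative of $\varphi$ that it involves. So $D=g_0+ug_1$ on $\cF(Y)$. The annihilator $Y'\subset Y$ of $g_1$ is spanned by exact forms and satisfies $Y'^{[1]}\subset Y$. By \eqref{control}, either $Y'=0$ or $Y'^{[1]}=Y$. The claim follows by induction.

Now let $\bar X\subset X$ be the annihilator of $\cD$, so that $\bar X^{[1]}\subset X$. If equality holds, {\bf M3} applies. If $\bar X=0$, then $n=2$ and $X$ is strongly linear. Otherwise \eqref{control} gives $\rank(\bar X^{[1]}/\bar X)=1$. By the claim, $X=\lbb\ed\eta,\ldots,\ed\eta^{(n-2)},\ed\xi\rbb$ for some $\eta,\xi$, which is a Brunovsk\'y normal form.
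\end{proof}

\begin{theorem}\label{redThm}
A system of type $(n,2)$ is flat if and only if a finite sequence of elementary moves takes it to a strongly linear system. Every system in such a sequence has at most $n+1$ states. Moreover, the following numbers are equal:
\begin{enumerate}[\bf i.]
\item the class, in the sense of Definition \ref{classDef};
\item the least number of moves {\bf M1} and {\bf M2} in such a sequence;
\item the least length $K$ of a chain $X=X_0\subset\cdots\subset X_K$ of one-fold prolongations with $X_K$ strongly linear;
\item the class in the sense of \cite{CH}, that is, the least length of such a chain in which $X_{k+1}=X_k^{[1]}\cap X_K$ for all $k<K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only {\bf M1} raises the number of states, and it cannot occur twice in a row. This gives the bound $n+1$. Call the four numbers $K_1,\ldots,K_4$, allowing the value $\infty$.

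Given $\varphi$, apply Propositions \ref{nonaffine} and \ref{affine} and Lemma \ref{involutive} repeatedly. The moves {\bf M1} and {\bf M2} lower $\delta$ by $1$, while {\bf M3} preserves $\delta$ and lowers the number of states. We stop at a strongly linear system, or at an affine non-involutive system with $3$ states. In the latter case $\delta>0$, and any move {\bf M2} gives a system with $2$ states, which is strongly linear. Hence $K_2\le K_1$.

Next, applying $Y\mapsto Y^{[1]}$ turns a chain for $\bar X$ into a chain of the same length for $\bar X^{[1]}$. A move {\bf M1} is a one-fold prolongation. For a move {\bf M2}, the bundle $(X/e)^{[1]}$ is a one-fold prolongation of $X$. Induction on the number of moves now gives $K_3\le K_2$. By \eqref{deltaprop}, $K_1\le K_3$.

Finally, suppose that a shortest chain has $X_{k+1}\ne X_k^{[1]}\cap X_K$ for some $k$. Then $X_k^{[1]}\subset X_K$, and \eqref{deltaprop} gives $K_1\le k+(K-k-2)<K_3$, which is false. So $K_4=K_3$.
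\end{proof}

\section{Systems of Type $(3,2)$}\label{three}

\subsection{A Chain of Equivalent Systems}
Let $P_c$ be the affine system with states $x,y,z,w$ and Pfaffian system
\[
\theta_1=\ed y-z\,\ed x-zw\,\ed t,\qquad\theta_2=\ed z-w\,\ed x-cw^2\,\ed t .
\]
Its distribution $\cD=\langle\partial_w,e_0\rangle$, where $e_0=\partial_x+z\partial_y+w\partial_z$, is not involutive. We have $P_c/\partial_w=\Sigma_c$. We put $Q_c:=P_c/e_0$; its states are
\begin{equation}\label{Qstates}
w,\qquad z-wx,\qquad y-zx+\tfrac12wx^2 .
\end{equation}

\begin{lemma}\label{links}\leavevmode
\begin{enumerate}[\bf i.]
\item No quotient $P_c/e$ is affine. If $e\notin\langle\partial_w\rangle$, the lines of the ruling of $P_c/e$ given by $P_c$ are not parallel to a common plane.
\item For $c\ne0,1$, the system $\Sigma_c$ has two rulings. They exhibit it as $P_c/\partial_w$ and as $P_{1-c}/\partial_w$.
\item For $c\ne1$, the system $Q_c$ has two rulings. They exhibit it as $P_c/e_0$ and as $P_{2-c}/e_0$.
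\end{enumerate}
\end{lemma}

\begin{proof}
{\bf i.} In $\Sigma_c$, the velocity $\dot z$ is a nondegenerate quadratic form in $\dot x,\dot y$. For $e=e_0+\gamma\partial_w$, the direction of the lines is the image of $\partial_w$. The vector fields $\partial_w$, $[e,\partial_w]$, $[e,[e,\partial_w]]$ are independent modulo $e$, so these directions span a $3$-dimensional space.

{\bf ii.} The substitution
\[
\tilde x=x,\qquad\tilde y=-\frac{c^2y}{(1-c)^2},\qquad\tilde z=\frac{cz}{1-c},\qquad\tilde u=u,\qquad\tilde w=\frac{u+cw}{c-1}
\]
takes $\Sigma_c$ to $\Sigma_{1-c}$. The two rulings have parameters $w$ and $\tilde w$.

{\bf iii.} Put $\epsilon=2(1-c)w^2/\dot w$ and
\begin{equation}\label{shift}
\tilde x=x+\epsilon,\qquad\tilde y=y+z\epsilon+\tfrac12w\epsilon^2,\qquad\tilde z=z+w\epsilon,\qquad\tilde w=w .
\end{equation}
This substitution preserves the functions \eqref{Qstates}. So the new variables span $\lbb Q_c,\ed\tilde x\rbb$, which is a one-fold prolongation of $Q_c$ different from $P_c$. They satisfy
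\begin{align*}
\dot{\tilde z}-w\dot{\tilde x}&=cw^2+\dot w\epsilon=(2-c)w^2,\\
\dot{\tilde y}-\tilde z\dot{\tilde x}&=zw+cw^2\epsilon+\tfrac12\dot w\epsilon^2=\tilde zw ,
\end{align*}
which are the equations of $P_{2-c}$.
\end{proof}

The reflections $c\mapsto1-c$ and $c\mapsto2-c$ generate an infinite group. Starting at $\Sigma_0$, we get an infinite sequence of state bundles, reminiscent of a Laplace sequence of hyperbolic equations:
\begin{equation}\label{chain}
\Sigma_0\subset P_0\supset Q_2\subset P_2\supset\Sigma_2\subset P_{-1}\supset Q_3\subset P_3\supset\Sigma_3\subset\cdots
\end{equation}
We will see that $\Sigma_0$ is flat, and hence so is every term. It remains to show that there is no shortcut.

\subsection{Rigidity}

\begin{Prop}\label{rigid}
Let $c\notin\{0,1,\frac32\}$. If $P_c/e$ has two rulings, then $e$ is a multiple of $\partial_w$ or of $e_0$.
\end{Prop}

\begin{proof}
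Let $e=e_0+\gamma\partial_w$, where $\gamma=\gamma(t,x,y,z,w)$. We must show that $\gamma=0$. We work on $(t,x,y,z,w)$-space and on its $4$-dimensional quotient $M$ by $e$. In this proof, forms are not taken modulo $\ed t$.

By Lemma \ref{links}{\bf i}, the velocity surfaces of $P_c/e$ are pieces of hyperboloids. So $M$ has a coframing $(\ed t,\omega_0,\omega_1,\omega_2)$ in which they are given by $\ed t=1$ and $\omega_1^2-4\omega_0\omega_2=1$. Put
\[
\omega=\omega_0+\zeta\omega_1+\zeta^2\omega_2,
\]
and let primes denote derivatives in $\zeta$. The two rulings are given by $\omega=0$, $\omega'=\pm\ed t$. After changing the sign of $\omega$ if necessary, $\zeta$ is a coordinate along the orbits of $e$, and
\[
I:=\lbb\theta_1,\theta_2\rbb=\lbb\omega,\ \omega'-\ed t\rbb,\qquad e=\rho\,\partial_\zeta\quad(\rho\neq0).
\]
By a \emph{polynomial} we mean a polynomial in $\zeta$ whose coefficients are functions on $M$. The coframings $(\omega,\omega',\omega'')$ and $(\omega_0,\omega_1,\omega_2)$ differ by a polynomial matrix with polynomial inverse.

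Put $\mu=(c-1)w^2-z\gamma$ and $\theta_3=\ed w-\gamma\,\ed x$. Then
\[
\cL_e\theta_1=\theta_2+\mu\,\ed t,\qquad \cL_e\theta_2\equiv\theta_3\bmod\ed t,\qquad \cL_e\theta_3\equiv\gamma_w\theta_3\bmod I,\ed t .
\]
Both $\theta_1$ and $\omega$ span the line of forms in $I$ whose Lie derivative along $e$ lies in $\lbb I,\ed t\rbb$. So $\theta_1=F\omega$ with $F\ne0$. Differentiating twice along $e$ gives
\[
\mu=F\rho\ne0,\qquad\theta_3\equiv\mu\rho\,\omega''\bmod I,\ed t .
\]
Moreover $\theta_1\W\theta_2\W\theta_3\W\ed t=2\mu^3\,\omega_0\W\omega_1\W\omega_2\W\ed t$. Its Lie derivative along $e$ gives
\begin{equation}\label{div}
\gamma_w=3\,e\mu/\mu .
\end{equation}

\smallskip
\emph{Step 1: $\Phi:=z\rho^2$ is a polynomial.}
The vector field $L=\mu\rho\,\partial_w$ takes the values $0,0,1,0$ on $\omega,\omega',\omega'',\ed t$. From $L\hook\ed\theta_1=-\mu\rho z\,\ed t$ we obtain
\[
L\hook\ed\omega=-(LF/F)\,\omega-\Phi\,\ed t .
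\]
On the other hand,
\[
L\hook\ed\omega=(L\zeta)\,\omega'+L\hook(\ed\omega_0+\zeta\,\ed\omega_1+\zeta^2\ed\omega_2),
\]
and the last term has polynomial coefficients. So $\Phi$, $LF/F$ and $L\zeta$ are polynomials. In particular, $L$ takes polynomials to polynomials.

\smallskip
\emph{Step 2: $\Psi:=w^4\rho^2/\mu$ is a polynomial.}
There is a form $\varpi=\ed\zeta+a_1\omega''+a_2\ed t$, with $a_1,a_2$ polynomial, such that
\begin{equation}\label{varpi}
\ed\omega\equiv\varpi\W\ed t,\qquad\ed\omega'\equiv\varpi\W\omega''\mod I .
\end{equation}
Then $\ed\varpi\equiv\Psi_0\,\omega''\W\ed t$ modulo $I$ and $\varpi$, with $\Psi_0$ polynomial. The vector fields
\begin{align*}
V_1&=e_0+(c-1)\frac{w^2}{z}\partial_w=e+\frac\mu z\partial_w,\\
V_2&=\partial_t+zw\,\partial_y+cw^2\partial_z+2c(c-1)\frac{w^3}{z}\partial_w
\end{align*}
annihilate $I$, and so does
\[
[V_1,V_2]=c(c-1)(2c-3)\frac{w^4}{z^2}\,\partial_w .
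\]
Hence the $2$-forms in \eqref{varpi} vanish on $(V_1,V_2)$. Since $\ed t(V_1)=0$, $\ed t(V_2)=1$ and $\omega''(V_1)=1/(z\rho)$, it follows that $\varpi(V_1)=\varpi(V_2)=0$. As $\varpi(e)=\rho$, we get $\varpi(\partial_w)=-z\rho/\mu$. The identity $\ed\varpi(V_1,V_2)=-\varpi([V_1,V_2])$ now reads
\[
\Psi_0=c(c-1)(2c-3)\,\Psi,
\]
and the constant factor is nonzero.

\smallskip
\emph{Step 3: $C:=w\rho$ is a polynomial.}
We have $\Psi^2F^2/\Phi=w^8/z$. Take the logarithmic derivative along $L$ and multiply by $\Psi$:
\[
8C^3=2L\Psi+2\Psi\,LF/F-\Psi\,L\Phi/\Phi .
\]
After shrinking $M$, the polynomial $\Phi$ has constant degree, and its complex roots are smooth functions with constant multiplicities. So $C^3$ is a rational function of $\zeta$ with at most simple poles in $\mathbb C$. Put
\[
\nu=2c-3,\qquad R=\Phi/C^2=z/w^2,\qquad k=C^2/\Psi=\mu/w^2 .
\]
Since $C\partial_\zeta=we$, we find
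\begin{equation}\label{ode}
CR'=1-2z\gamma/w^2=2k-\nu .
\end{equation}
Equivalently, $\nu C/\Phi=2C^3/(\Phi\Psi)-R'/R$. The right-hand side is rational, because $R^3$ is. As $\nu\ne0$, the function $C$ is rational. Its cube has at most simple poles, so $C$ has none.

\smallskip
\emph{Step 4: $k$ is constant along the orbits of $e$.}
Steps 1--3 apply equally to the coordinate $-1/\zeta$, with $\omega/\zeta^2$ and $\rho/\zeta^2$ in place of $\omega$ and $\rho$. Hence $\deg C\le2$, $\deg\Phi\le4$ and $\deg\Psi\le4$.

Fix a point of $M$. Then $V=C\partial_\zeta$ is a nonzero holomorphic vector field on the Riemann sphere. Away from its zeros, the rational functions $R=\Phi/C^2$ and $1/k=\Psi/C^2$ have no poles. By \eqref{ode}, neither has $k$. If $V$ has a single zero, $k$ is therefore constant.

Otherwise, $V$ is a constant multiple of $\xi\partial_\xi$ in a suitable projective coordinate $\xi$. Then $k$ is a monomial in $\xi$, and $R$ is a Laurent polynomial. Since $VR$ has no constant term, \eqref{ode} shows that $k$ has constant term $\nu/2\ne0$. So $k$ is constant in this case too.

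\smallskip
\emph{Step 5: conclusion.}
Since $\mu=kw^2$ and $ek=0$, equation \eqref{div} becomes $\gamma_w=6\gamma/w$. Hence $\gamma=\lambda w^6/z$ with $\lambda=\lambda(t,x,y,z)$, and $k=c-1-\lambda w^4$. Then
\[
0=e(\lambda w^4)=w^4(\lambda_x+z\lambda_y+w\lambda_z)+4\lambda^2w^9/z .
\]
The coefficient of $w^9$ gives $\lambda=0$.
\end{proof}

\begin{remark}
The idea of using polynomial dependence on $\zeta$ comes from twistor theory. The hyperboloids define a conformal structure of split signature on $M$. The fields $V_1,V_2$ span its twistor distribution, and $\Psi_0$ is one half of its Weyl curvature; see \cite{AN}.
\end{remark}

\subsection{The Class of $\Sigma_c$}

\begin{proof}[Proof of Theorem \ref{main}]
Number the terms of \eqref{chain} as $W_2,W_3,W_4,\ldots$ Then $W_2=\Sigma_0$, and $W_{4c-2}=\Sigma_c\cong\Sigma_{1-c}$ for integers $c\ge2$.

\smallskip
\emph{Upper bounds.} For $\Sigma_0$, put $\eta=y\dot x-\frac12z^2$. Then $\dot\eta=y\ddot x+z\dot x^2$. Where $\dot x^3+z\ddot x\ne0$, these two equations can be solved for $y$ and $z$. So $(x,\eta)$ is a flat output of order $0$ with $\delta\le3+2-3=2$. For $\Sigma_1$, the same holds for $(y,\eta)$, where now $\eta=x\dot y+\frac12z^2$ and $\dot\eta=x\ddot y+\dot y^2/z$.

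The flat output of $\Sigma_0$ is a flat output of each $W_j$, and $\delta(W_j)\le j$ by \eqref{deltaprop}. It is rational and $t$-independent, since the substitutions in Lemma \ref{links} are. For even $j$ we have $W_j\subset W_{j+1}\subset W_{j+2}^{[1]}$. So its order as a flat output of $W_{4c-2}$ is at most $2c-2$.

\smallskip
\emph{Lower bounds.} Fix an arbitrary flat output of a system $P_a$. By Proposition \ref{affine}, there is an $e$ with $\delta(P_a/e)=\delta(P_a)-1$. The quotient is non-affine, so Proposition \ref{nonaffine} gives a ruling whose prolongation $P'$ has $\delta(P')=\delta(P_a)-2$. In particular $P'\ne P_a$, so $P_a/e$ has two rulings. This has two consequences.

First, the lines of neither ruling are parallel. So $P'$ is not involutive and $\delta(P')\ge1$. Thus $\delta(P_a)\ge3$ and $\delta(\Sigma_a)\ge2$ for every $a$.

Second, if $a\notin\{0,1,\frac32\}$, then $P_a/e$ is $\Sigma_a$ or $Q_a$, by Proposition \ref{rigid}. Hence
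\begin{equation}\label{step}
\min\big(\delta(W_{j-1}),\,\delta(W_{j+1})\big)<\delta(W_j)
\end{equation}
for odd $j\ge5$. For even $j\ge4$, \eqref{step} follows from Proposition \ref{nonaffine} and Lemma \ref{links}. By Lemma \ref{descent},
\[
\delta(W_j)\ge\delta(W_3)+j-3\ge j .
\]
So $W_j$ has class $j$, and $\Sigma_c$ has class $|4c-2|$ for every integer $c$.

If $\Sigma_c$ has a flat output of order $\ell$, Lemma \ref{orderbound} gives $|4c-2|\le3+2\ell$. Hence $\ell\ge|2c-1|-1$. This proves {\bf i}.

\smallskip
\emph{Nonflatness.} If $2c\notin\Z$, Lemma \ref{links} places $\Sigma_c$ in a sequence $(W_j)_{j\in\Z}$ like \eqref{chain} but infinite in both directions. All its parameters lie in $\pm c+\Z$, so none is $0$, $1$ or $\frac32$. A flat output would make \eqref{step} hold for every $j$. Lemma \ref{descent} would then give $\delta(W_0)\ge-j_0$ for every $j_0<0$, which is absurd.
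\end{proof}

\begin{corollary}\label{APcor}
The conjecture of Avanessoff and Pomet \cite{AP} is false.
\end{corollary}

\begin{proof}
The conjecture concerns analytic equations $\dot z=h+g\dot x$, where $g$ and $h$ are functions of $x,y,z$ and $\lambda=\dot y-z\dot x$, with $g_\lambda\ne0$. It asserts that such an equation has no Monge parameterization, and so is not flat, unless the form
\[
\vartheta=-2g_\lambda^2\,\ed x+(g_{\lambda\lambda}h_\lambda-g_\lambda h_{\lambda\lambda})(\ed y-z\,\ed x)-g_{\lambda\lambda}(\ed z-g\,\ed x)
\]
satisfies $\vartheta\W\ed\vartheta=0$. For $\Sigma_c$ we have $g=\lambda/z$ and $h=c\lambda^2/z^2$, so
\[
\vartheta=-2z^{-3}\big(c\,\ed y+(1-c)z\,\ed x\big).
\]
Every integer $c\ne0,1$ therefore gives a counterexample.
\end{proof}

\begin{remark}
The first counterexample is $\Sigma_2$, that is,
\[
z^2\dot z=(\dot y-z\dot x)(2\dot y-z\dot x).
\]
A flat output is $(\tilde x,\ \tilde y\dot{\tilde x}-\frac12\tilde z^2)$, where $\tilde x,\tilde y,\tilde z$ are given by \eqref{shift} with $w=\dot y/z-\dot x$ and $\epsilon=-2w^2/\dot w$. The states involve $4$ derivatives of the first component and $3$ of the second. This is exactly the first case not excluded in \cite{AP}.
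\end{remark}

\begin{corollary}\label{notest}
There is no semialgebraic set $\mathcal S$ of jets of a fixed finite order with the following property: a polynomial system of type $(3,2)$ is flat if and only if the jet of $\f$ lies in $\mathcal S$ throughout some nonempty open set.
\end{corollary}

\begin{proof}
By the Tarski--Seidenberg theorem, the set of $c$ for which $\Sigma_c$ is flat would be a finite union of points and intervals. But it contains $\Z$ and is contained in $\frac12\Z$.
\end{proof}

\section{Systems with More Inputs}\label{more}

Adjoining a trivial input might lower the class, so Theorem \ref{main} does not directly extend to $m\ge3$. We use instead a type $(4,2)$ family for which the lower bound can be read off from one component of a flat output:
\begin{equation}\label{S}
S(a,b,c):\qquad\dot z_1=\dot x\dot y+xy,\qquad\dot z_2=z_1+\tfrac a2x^2+\tfrac b2y^2+cx\dot y .
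\end{equation}
The states are $x,y,z_1,z_2$, and the inputs are $\dot x,\dot y$. We assume that $c$ is irrational and put
\[
\gamma=-a/(1+2c).
\]

Exchanging $x$ and $y$ and replacing $z_2$ by $z_2-cxy$ turns $S(a,b,c)$ into $S(b,a,-c)$. Direct differentiation also shows that
\begin{equation}\label{Sstep}
\begin{aligned}
\tilde x&=y,&\qquad\tilde z_1&=-\gamma z_1+\tfrac12(\dot y^2+y^2),\\
\tilde y&=\dot y-\gamma x,&\tilde z_2&=-\gamma z_2+(1+c)\,y\tilde y
\end{aligned}
\end{equation}
satisfy $S(-1-\gamma b,\ 1+2c,\ c+1)$. If $a\ne0$, this substitution is invertible on infinite prolongations. For $j\ge0$, let
\[
S_j:=S\Big(\frac{2-c^2}{2c-1},\ 2c-1,\ c\Big),\qquad c=\sqrt2-j .
\]
For $j\ge1$ we have $a\neq0$, and \eqref{Sstep} takes $S_j$ to $S_{j-1}$.

For $S_0$ we have $a=0$. Put $\zeta=z_1-x\dot y$, $\rho=(1+c)\dot y/(y-\ddot y)$ and $\eta=z_2-\rho\zeta$. Then
\[
\dot\zeta=x(y-\ddot y),\qquad\dot\eta=(1-\dot\rho)\zeta+\tfrac b2y^2 ,
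\]
so $(y,\eta)$ is a flat output. Hence every $S_j$ is flat.

Now consider the product of \eqref{S} with a Brunovsk\'y normal form, and let $\varphi$ be any flat output of the product. For a function $F$, let $\ord F$ be the highest derivative of $\varphi_1$ on which $F$ depends, or $-\infty$ if there is none. We shrink the domain so that orders do not drop on open subsets. Note that $\ord\dot F=\ord F+1$.

\begin{lemma}\label{robust}
Suppose that $N:=\max(\ord x,\ord y)\ge0$. Then $\ord x\ne\ord y$. If $\ord y<N$ and $a\ne0$, then $\ord(\dot y-\gamma x)<N$.
\end{lemma}

\begin{proof}
By \eqref{S}, $\ord z_1\le N$, so $\dot z_1$ is affine in $\varphi_1^{(N+1)}$. Hence $x$ and $y$ cannot both have order $N$.

Suppose that $\ord y<N$. Let $\cA$ be the ring of functions of order less than $N$, and put $\sigma=\varphi_1^{(N)}$ and $v=\dot y$. Then $D\cA\subset\cA+\cA\sigma$. By \eqref{S}, $z_2\in\cA$. Use $x$ as a coordinate in place of $\sigma$, and write $z_1=G(x)$, where $G$ depends on parameters in $\cA$. Let $D_0G$ denote the total derivative of $G$ at fixed $x$. The first equation of \eqref{S} splits into
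\begin{equation}\label{split}
G'=v,\qquad D_0G=xy .
\end{equation}

Suppose first that $v\in\cA$. Then $G=vx+\zeta$ with $\zeta\in\cA$. Since $a\ne0$, the function $\dot z_2\in\cA+\cA\sigma$ is a polynomial of degree exactly $2$ in $x$, and hence so is $\sigma$. Thus $1,x,\sigma,x\sigma$ are independent over $\cA$. By \eqref{split}, $(\dot v-y)x+\dot\zeta=0$, which forces $\ddot y=y$. This is absurd, since the derivatives of $y$ are independent.

So $v\notin\cA$, and $D\cA\subset\cA+\cA v$. Applying this to $z_2$, we find $s\in\cA$ with
\[
G+c(x-s)G'+\tfrac a2x^2\in\cA .
\]
Put $r=-1/c$ and $\kappa=c\gamma/(1+c)$. Solving this linear ODE gives
\[
G=\tfrac\gamma2x^2+\kappa sx+\zeta+E,\qquad v=\gamma x+\kappa s+\frac{rE}{x-s},\qquad E=B\,|x-s|^r,
\]
with $\zeta,B\in\cA$. If $B=0$, then $v-\gamma x\in\cA$, as required.

Suppose that $B\ne0$. Equation \eqref{split} reads
\[
\kappa\dot sx+\dot\zeta+E\Big(\frac{\dot B}B-\frac{r\dot s}{x-s}\Big)=xy .
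\]
Here $\dot s$, $\dot B$ and $\dot\zeta=\zeta_0+\zeta_1v$ lie in $\cA+\cA v$. Since $r$ is irrational, $E$ is transcendental over the rational functions of $x$, and we may compare powers of $E$.
\begin{itemize}
\item The coefficient of $E^2$ gives $\dot s,\dot B\in\cA$.
\item The coefficient of $E$ gives $\dot B=0$ and $\zeta_1=\dot s$.
\item The remaining terms give $y=(\kappa+\gamma)\dot s$ and $\zeta_0=-\kappa s\dot s$.
\end{itemize}
Here $\kappa+\gamma=-a/(1+c)\ne0$. It follows that $B$ and
\[
\zeta+\frac\kappa2s^2-\frac{y^2}{2(\kappa+\gamma)}
\]
are annihilated by $D$, hence constant. So the four independent functions $x,y,\dot y,z_1$ are functions of $x,y,s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alltypes}]
By Lemma \ref{orderbound}, it suffices to show that the class is unbounded.

Let $m=2$. The term $W_j$ of \eqref{chain} has class $j$, and total prolongation preserves the class. So the systems $\Sigma_c$ and $P_c$ $(c\in\Z)$, with their total prolongations, cover every $n\ge3$.

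Let $m\ge3$ and $n\ge m+2$. Let $X$ be the product of $S_k$ with a Brunovsk\'y normal form of type $(n-4,m-2)$. It is flat. Take any flat output, numbered so that the state $x$ of $S_k$ has $\ord x\ge0$. By \eqref{Sstep}, the states of every $S_j$ are functions on $M^\infty$. Write the states $(x,y)$ of $S_j$ as $(\xi_{j+1},\xi_j)$, so that
\[
\xi_{j-1}=\dot\xi_j-\gamma_j\xi_{j+1},\qquad\gamma_j\ne0\quad(j\ge1).
\]
Put $N_j=\max(\ord\xi_j,\ord\xi_{j+1})$. Any two consecutive $\xi_j$ determine all the others, so $N_j\ge0$.

Let $j\ge1$. If $\ord\xi_j<N_j$, then Lemma \ref{robust} gives $N_{j-1}<N_j$. Otherwise $\ord\xi_{j+1}<N_j$, and we apply the lemma to $S(b,a,-c)$, whose constant $\gamma$ is $-b/(1-2c)=1$. It shows that $\dot\xi_{j+1}-\xi_j=\gamma_{j+1}\xi_{j+2}$ has order less than $N_j$. So $N_{j+1}<N_j$.

By Lemma \ref{descent}, $N_k\ge k$. Hence $r_1>k$, and the class of $X$ exceeds $k-n$.
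\end{proof}

\begin{remark}
With no Brunovsk\'y factor, this gives a second proof that the class is unbounded for type $(4,2)$. The lower bound never uses that $\varphi$ can be recovered from the states and inputs. It therefore applies to every parameterization of the general solution of $S_k$, by any number of arbitrary functions.
\end{remark}

\end{document}
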